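\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[An alternative for group actions on continua]{An alternative for minimal group actions on continua of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two points of a continuum $X$ are thickly joined if any neighborhoods of them are joined by uncountably many disjoint subcontinua, and $X$ is thick if any two points are connected by a finite chain of such pairs. We show that a minimal action of a countable group on a continuum which is not thick either is a monotone extension of an isometric action on the circle, or has a Schottky subgroup. Neither dimension nor local connectedness is restricted. In particular, the alternative holds as soon as one countable set separates $X$. If $X$ is locally connected and one finite set separates it, then the extension is a conjugacy; here ``finite'' cannot be replaced by ``countable''. This extends the alternative of Shi, Xu and Ye for totally regular curves. The proof uses a transfinite derivative of the hyperspace and a coupling lemma for stationary measures.
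\end{abstract}

\maketitle

\section{Introduction}

The Tits alternative \cite{Tits} says that a finitely generated linear group without free nonabelian subgroups is virtually solvable. For groups of homeomorphisms one looks for a dynamical conclusion in place of solvability. The model result was conjectured by Ghys and proved by Margulis.

\begin{thm}[\cite{Margulis}]\label{Margulis}
A group of homeomorphisms of $\mathbb S^1$ which preserves no probability measure contains a free nonabelian subgroup.
\end{thm}

Duchesne and Monod \cite{DM} extended this to local dendrites. Shi, Xu and Ye treated minimal actions on a larger class of curves.

\begin{thm}[{\cite[Theorem 1.3]{SXY}}]\label{SXY}
A minimal action of a countable group on a totally regular curve is conjugate to an isometric action on $\mathbb S^1$ or has a quasi-Schottky subgroup.
\end{thm}

More recently, Shi, Wang and Yu \cite{SWY} considered all regular curves. They classified the minimal sets carrying an invariant measure and proved a free subgroup alternative; they also report an extension of Theorem \ref{SXY} to nonminimal actions by Xu. For a single map, Daghar \cite{Daghar} showed that minimal maps of finitely Suslinian continua are irrational rotations, and Lipham \cite{Lipham} showed that homeomorphisms of Suslinian continua have zero entropy and are not weakly mixing. In each of these results the space is one-dimensional, and the hypothesis restricts all of its subcontinua.

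Our aim is an alternative in which the continuum has to be narrow at only one place. For a continuum $X$, define a relation $R$ by
\begin{quote}
$(x,y)\in R$ if for all neighborhoods $U$ of $x$ and $V$ of $y$ there are uncountably many pairwise disjoint subcontinua meeting both $U$ and $V$.
\end{quote}
Singletons count as subcontinua. The classes of the equivalence relation $\bigcup_n R^n$ are the \emph{thick components} of $X$, and $X$ is \emph{thick} if there is only one. No closure is taken in this definition. On a Suslinian continuum, and in particular on a totally regular curve, every thick component is a point. We only ask that there be two of them.

\begin{thm}\label{main}
Let a countable group $G$ act minimally on a continuum $X$ which is not thick. Then at least one of the following holds.
\begin{enumerate}
\item There is a monotone factor map $\pi:X\to\mathbb S^1$ onto an action by isometries. Moreover, for a comeager set of $x\in X$, the fiber through $x$ is the thick component of $x$.
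\item The action has a Schottky subgroup; in particular, $G$ contains $\mathbb Z*\mathbb Z$.
\end{enumerate}
\end{thm}

Schottky subgroups are defined in Section 2.4; they are quasi-Schottky. The following two consequences have more familiar hypotheses.

\begin{cor}\label{countable}
Let $\phi:G\to{\rm Homeo}(X)$ be a minimal action on a continuum which is separated by some countable set. Then either the action has a Schottky subgroup, or it is a monotone extension of an isometric action on $\mathbb S^1$ and the induced homomorphism $\phi(G)\to O(2)$ has finite kernel.
\end{cor}

\begin{cor}\label{peano}
Let $G$ act minimally on a locally connected continuum $X$. Suppose that some finite set separates $X$, or that some thick component is a point. Then the action is conjugate to an isometric action on $\mathbb S^1$ or has a Schottky subgroup.
\end{cor}

A point is a thick component if, for instance, it has a basis of neighborhoods with countable boundaries. Either hypothesis of Corollary \ref{peano} therefore recovers Theorem \ref{SXY}. The corollaries also apply to spaces containing spheres of large dimension, such as boundaries of hyperbolic groups with cut pairs, and to any group acting minimally on them.

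Thick continua have to be excluded from Theorem \ref{main}, even among curves: a solenoid has minimal translations, but it is indecomposable and so has no monotone map onto the circle. Nor can the extension be replaced by a conjugacy. Example \ref{example} gives a minimal homeomorphism of a locally connected continuum which is separated by a countable set and is not a circle. We do not know whether the weaker hypothesis $R\neq X\times X$ already forces an isometric circle factor or a free nonabelian subgroup.

One half of the proof needs no hypothesis on the action or on the continuum. It gives the following form of Theorem \ref{Margulis}.

\begin{thm}\label{general}
Let $G$ act on a continuum $X$ and let $M\subset X$ be a minimal set. Then either the action on $M$ has a Schottky subgroup, or $M$ carries a probability measure $\nu$ such that, for every $g\in G$, the measures $\nu$ and $g\nu$ have a coupling concentrated on $R^4$. In the latter case $\nu(gF)=\nu(F)$ for every Borel set $F$ which is a union of thick components.
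\end{thm}

The last step of our ping-pong construction is that of \cite{Margulis,SXY}. Random walks have been used for alternatives of this kind before; see for example \cite{MM}. The construction of the circle factor adapts an argument of McMahon \cite{McMahon}. Other borrowed ideas are credited where they occur.

\medskip
{\bf Note.} Groups are countable and discrete, compact spaces are metrizable, and $X$ is always a nondegenerate continuum. All measures are Borel probability measures.

\medskip
Section 2 collects standard facts. In Section 3 we describe $R$ by a transfinite derivative, and in Section 4 we prove the coupling lemma. Schottky subgroups are constructed in Section 5 and circle factors in Section 6. Section 7 contains the proofs of Theorem \ref{main} and its corollaries, and the example.

\section{Preliminaries}

\subsection{Continua and closed relations}
Let $d$ be the metric of $X$, and let $C(X)$ be the compact space of subcontinua of $X$ with the Hausdorff metric $d_H$. The \emph{width} of a family of sets is the supremum of the cardinalities of its pairwise disjoint subfamilies. A continuum is \emph{Suslinian} if every disjoint family of nondegenerate subcontinua is countable. A map is \emph{monotone} if its fibers are connected. Under a monotone surjection of compact spaces, connected sets have connected preimages.

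\begin{thm}[\cite{DNTTT}]\label{homogeneous}
Every homogeneous nondegenerate Suslinian continuum is a simple closed curve.
\end{thm}

For a relation $N$ on a compact space $Z$, we write $N^n$ for its $n$-fold composition, $N[z]=\{w:(z,w)\in N\}$ and $N[F]=\bigcup_{z\in F}N[z]$. Suppose that $N$ is closed and reflexive. Then $N^n$ is closed, and $\{z:N[z]\subset O\}$ is open for each open $O$. Hence $z\mapsto N[z]$ is a Borel map into the space of closed sets, and $z\mapsto\nu(N[z])$ is upper semicontinuous for each measure $\nu$. If closed relations $N_i$ decrease to $N$, then $N_i^n$ decreases to $N^n$. We also recall that for a continuous surjection $\pi$ of compact spaces, $z\mapsto\pi^{-1}(z)$ is continuous at each point of a dense $G_\delta$ set (see \cite[\S43]{Kura}).

\subsection{Minimal actions}
A factor map between minimal actions is \emph{semi-open}: the image of a nonempty open set has nonempty interior. Indeed, finitely many translates of the image of a closed neighborhood cover the factor. So preimages of nowhere dense sets are nowhere dense. This gives a variant of the escaping lemma of \cite{SXY}.

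\begin{lem}\label{escape}
Let $G$ act minimally on a compact space $M$. If $F\subset M$ is finite and $D\subset M$ is closed and nowhere dense, then $gF\cap D=\emptyset$ for some $g\in G$.
\end{lem}

\begin{proof}
Regard $F$ as a point of $M^k$, and take a minimal set $Y$ in its orbit closure. The coordinate projections $Y\to M$ are semi-open, so $Y$ meets the open set $(M\setminus D)^k$. Hence so does the orbit of $F$.
\end{proof}

\subsection{Stationary measures and couplings}
Fix a probability $\mu$ on $G$ with $\mu(g)=\mu(g^{-1})>0$ for all $g$. A measure $\nu$ on a compact $G$-space $Z$ is \emph{stationary} if $\nu=\sum_g\mu(g)g\nu$. Then every $g\nu$ is equivalent to $\nu$. Each nonempty closed convex invariant set of measures contains a stationary one. Each stationary measure is an average of \emph{ergodic} stationary measures, those giving mass $0$ or $1$ to every invariant Borel set (see \cite{BQ}). The image of an ergodic stationary measure under an equivariant Borel map is again ergodic and stationary.

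Let $N$ be a closed symmetric $G$-invariant relation on $Z$. Two measures are \emph{$N$-coupled} if they are the marginals of a measure concentrated on $N$. We call $\nu$ \emph{$N$-invariant} if $\nu$ and $g\nu$ are $N$-coupled for every $g\in G$. Since the $N$-coupled pairs form a closed convex invariant set, we have the following.
\begin{enumerate}
\item[(C1)] If $\nu$ is $N$-invariant, then so is every measure in the closed convex hull of $G\nu$. Also $g\nu(F)\le\nu(N[F])$ for all $g$ and all closed $F$.
\item[(C2)] If such relations $N_i$ decrease to $N$ and $\nu_i$ is $N_i$-invariant, then every limit point of $(\nu_i)$ is $N$-invariant.
\end{enumerate}

\subsection{Schottky subgroups}
Let $G$ act on a compact space $M$. A subgroup $\langle h_1,h_2\rangle$ is \emph{Schottky} if there are pairwise disjoint nonempty open sets $U_1,V_1,U_2,V_2,W\subset M$ with
\[
h_j(M\setminus V_j)\subset U_j\qquad(j=1,2).
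\]
Then also $h_j^{-1}(M\setminus U_j)\subset V_j$. Thus the subgroup is quasi-Schottky in the sense of \cite{Margulis,SXY}. Every nontrivial reduced word in $h_1,h_2$ moves $W$ off itself, so the subgroup is free of rank two.

\section{A characterization of the relation $R$}

For a closed family $\A\subset C(X)$, let $\A'$ be the set of $K\in\A$ all of whose neighborhoods in $\A$ have infinite width. This set is closed, and every compact subset of $\A\setminus\A'$ has finite width. Put
\[
\K_0=C(X),\qquad \K_{\beta+1}=\K_\beta',\qquad \K_\beta=\bigcap_{\alpha<\beta}\K_\alpha\quad\text{for limit }\beta .
\]
The sequence becomes constant at a countable ordinal, which we denote by $\infty$. All ordinals below are countable. Each $\K_\beta$ is closed, is invariant under ${\rm Homeo}(X)$, and contains the singletons. Set
\[
R_\beta=\bigcup_{K\in\K_\beta}K\times K .
\]
These relations are closed, reflexive, symmetric and invariant, and each $R_\beta^n[x]$ is a continuum. We have $R_0=X\times X$, and $R_\beta=\bigcap_{\alpha<\beta}R_\alpha$ for limit $\beta$. The first step of this construction is akin to the limit continua of \cite{BCO} and to the Sch\"onflies relation of \cite{LLY}. For Suslinian continua, a covering like the one in the next lemma is used in \cite{Lipham}.

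\begin{lem}\label{kernel}
The family $C(X)\setminus\K_\infty$ is a countable union of compact families of finite width; so its disjoint subfamilies are countable. Moreover, $R_\infty=R$.
\end{lem}

\begin{proof}
The first assertion holds because each $\K_\beta\setminus\K_{\beta+1}$ is $\sigma$-compact. Consequently, if $(x,y)\in R$, then any neighborhoods of $x$ and $y$ are joined by a member of $\K_\infty$, and $(x,y)\in R_\infty$ by compactness. Conversely, every neighborhood of $K\in\K_\infty$ contains two disjoint members of $\K_\infty$. Disjointness is an open condition, so iteration gives a Cantor set of pairwise disjoint continua in any neighborhood of $K$. Hence $K\times K\subset R$.
\end{proof}

Each $\K_\beta$ has its own boundary bumping theorem.

\begin{lem}\label{bump}
Let $O$ be open, $K\in\K_\beta$, $x\in K\cap O$ and $K\not\subset O$. Then there is $L\in\K_\beta$ with $x\in L\subset K\cap\overline O$ and $L\not\subset O$.
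\end{lem}

\begin{proof}
For $\beta=0$, take the component of $x$ in $K\cap\overline O$ and use the boundary bumping theorem \cite[Chapter V]{Nadler}. At a limit ordinal, take a limit of the continua obtained along a cofinal sequence.

Suppose that the lemma holds for $\beta$, and let $K\in\K_{\beta+1}$. Put $O_j=\{y:d(y,X\setminus O)>1/j\}$. Choose $j$ disjoint members of $\K_\beta$ at distance less than $1/j$ from $K$. None of them lies in $O_j$. Each contains a point within $1/j$ of $x$, and for large $j$ this point belongs to $O_j$. Applying the lemma to these points and to $O_j$, we get a family $\mathcal F_j$ of $j$ disjoint members of $\K_\beta$. Every limit $L$ of continua $L_i\in\mathcal F_{j_i}$, $j_i\to\infty$, satisfies $x\in L\subset K\cap\overline O$ and $L\not\subset O$. If no such limit belonged to $\K_{\beta+1}$, then one compact subset of $\K_\beta\setminus\K_{\beta+1}$ would contain $\mathcal F_j$ for all large $j$. This is impossible, as such a set has finite width.
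\end{proof}

A \emph{$\beta$-chain of length $n$ from $x$ to $y$} is a sequence of \emph{links} $K_1,\dots,K_n\in\K_\beta$ with $x\in K_1$, $y\in K_n$ and $K_i\cap K_{i+1}\ne\emptyset$. Such a chain exists exactly when $(x,y)\in R_\beta^n$. Chains can be lengthened by adding singletons. If a chain goes from $x\in O$ to a point outside the open set $O$, then there is a chain of the same length, contained in $\overline O$, from $x$ to a point outside $O$. To see this, apply Lemma \ref{bump} to the first link not contained in $O$.

A \emph{$(\beta,n)$-cell} is a continuum $P$ any two points of which are joined by a $\beta$-chain of length $n$ contained in $P$. If $F$ is closed and $L\in\K_\beta$ lies in $F$, let $\St_\beta^n(L,F)$ be the union of all $\beta$-chains $L,K_1,\dots,K_n$ contained in $F$. This set is closed by compactness of $\K_\beta$, and it is a $(\beta,2n+1)$-cell.

\begin{lem}\label{links}
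Let $\Gamma\subset X\times X$ be compact and disjoint from $R_{\beta+1}^n$. Then there is a family $\A\subset\K_\beta$ of finite width such that every $\beta$-chain of length $n$ from $x$ to $y$, with $(x,y)\in\Gamma$, has a link in $\A$. In particular, the $(\beta,n)$-cells $P$ with $(P\times P)\cap\Gamma\neq\emptyset$ form a family of finite width.
\end{lem}

\begin{proof}
Each family $\{K\in\K_\beta:d_H(K,\K_{\beta+1})\ge1/j\}$ has finite width. If none of them had the required property, a limit of chains avoiding them would be a $(\beta+1)$-chain of length $n$ joining a pair in $\Gamma$.
\end{proof}

Finally, let
\[
X_\beta=\{x\in X:R_\beta^2[x]\in\K_\infty\}.
\]
This is an invariant Borel set. If $x\in X_\beta$, then $R_\beta^2[x]\subset R[x]\subset R_\beta[x]$. It follows that
\begin{equation}\label{class}
R_\beta^n[y]=R[y]=R[x]\in\K_\infty\qquad(x\in X_\beta,\ y\in R[x],\ n\geq1).
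\end{equation}
So $R[x]$ is the thick component of $x$, and it is contained in $X_\beta$.

\begin{lem}\label{cover}
Every set $F\subset X\setminus X_\beta$ is covered by countably many sets $R_\beta^4[y]$ with $y\in F$.
\end{lem}

\begin{proof}
Take a maximal disjoint family among the continua $R_\beta^2[y]$, $y\in F$. It is countable by Lemma \ref{kernel}.
\end{proof}

\section{A coupling lemma for stationary measures}

\begin{lem}[Coupling lemma]\label{coupling}
Let $\nu$ be an ergodic stationary measure on a compact $G$-space $Z$, and let $N$ be a closed symmetric invariant relation with $c=(\nu\times\nu)(N)>0$. Then $\nu$ is $N$-invariant.
\end{lem}

\begin{proof}
Put $f(z)=\nu(N[z])$. By symmetry of $\mu$,
\[
\sum_g\mu(g)f(gz)=\sum_g\mu(g)\,(g^{-1}\nu)(N[z])=f(z).
\]
Expanding the square and using stationarity, we obtain
\[
\sum_g\mu(g)\int\big(f(gz)-f(z)\big)^2\,d\nu(z)=0 .
\]
By ergodicity, $f=c$ almost everywhere. Now fix $g$, and restrict $c^{-1}(\nu\times g\nu)$ to $N$. The first marginal has density $c^{-1}f(g^{-1}z)$ with respect to $\nu$, and the second has density $c^{-1}f$ with respect to $g\nu$. Both densities are $1$ almost everywhere, because all translates of $\nu$ are equivalent.
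\end{proof}

We apply this to the space $\widehat X=\{(x,K)\in X\times C(X):x\in K\}$ and the closed relation $I$ on it defined by $K\cap K'\ne\emptyset$.

\begin{cor}\label{meet}
An ergodic stationary measure $\lambda$ on $\widehat X$ with $\lambda\{K\notin\K_\infty\}>0$ is $I$-invariant.
\end{cor}

\begin{proof}
By Lemma \ref{kernel}, some compact family of finite width $k$ has positive measure. With positive probability, $k+1$ independent samples all belong to this family, and then two of them meet. So $(\lambda\times\lambda)(I)>0$.
\end{proof}

Call a minimal set $M\subset X$ \emph{$\beta$-bounded} if it is covered by finitely many sets of the form $R_\beta^n[y]$. By minimality, this holds as soon as one set $R_\beta^n[y]\cap M$ has nonempty interior in $M$. If $M$ is $\beta$-bounded, then $\bigcup_nR_\beta^n$ has finitely many classes on $M$, each a finite union of sets $R_\beta^n[y]\cap M$. These classes are thus clopen in $M$ and permuted by $G$, and for some $m\geq1$ they satisfy
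\begin{equation}\label{partition}
M=M_1\sqcup\dots\sqcup M_q,\qquad M_i\times M_i\subset R_\beta^m .
\end{equation}
The uniform measure on a set of representatives is then $R_\beta^m$-invariant.

\begin{prop}\label{measures}
Let $\nu$ be an $R_\beta^n$-invariant measure on a minimal set $M\subset X$.
\begin{enumerate}
\item If $\nu(X_\beta)=1$, then $\nu$ is $R$-invariant. Otherwise $M$ is $\beta$-bounded.
\item $M$ carries an $R_\beta^4$-invariant measure.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first assertion follows from \eqref{class}. If $\nu(X_\beta)<1$, then Lemma \ref{cover} gives $y\in M$ with $c=\nu(R_\beta^4[y])>0$. By (C1),
\[
c=g\nu(R_\beta^4[gy])\le\nu(R_\beta^{n+4}[gy])\qquad(g\in G).
\]
By upper semicontinuity and minimality, $\nu(R_\beta^{n+4}[x])\ge c$ for all $x\in M$. A maximal disjoint family of these sets is therefore finite, and the corresponding sets $R_\beta^{2n+8}[x]$ cover $M$.

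(2) By (C1) we may assume that $\nu$ is stationary, and by (1) that $\nu(X_\beta)<1$. Some ergodic component $\nu'$ then has $\nu'(X_\beta)=0$. By Corollary \ref{meet}, its image under $x\mapsto(x,R_\beta^2[x])$ is $I$-invariant. Projecting the couplings to $X\times X$ shows that $\nu'$ is $R_\beta^4$-invariant.
\end{proof}

\section{Existence of Schottky subgroups}

We choose an ordinal at which chains are still plentiful, while those of the next level are scarce. The cells of that level take the place of connected neighborhoods.

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $M$ carries no $R^4$-invariant measure. Let $\gamma$ be the least ordinal such that $M$ carries no $R_\gamma^4$-invariant measure. Then $\gamma>0$, and $\gamma$ is not a limit ordinal by (C2). Write $\gamma=\alpha+1$ and $S=R_\gamma$; thus $R\subset S$. By Proposition \ref{measures}(2),
\begin{equation}\label{nomeasure}
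M\text{ carries no $S^l$-invariant measure, for any }l\geq 1.
\end{equation}
In particular $M$ is not $\gamma$-bounded, so
\begin{equation}\label{nowhere}
S^l[y]\cap M\text{ is nowhere dense in $M$, for all $y$ and $l$.}
\end{equation}
On the other hand, $M$ carries an $R_\alpha^4$-invariant measure, which cannot be $R$-invariant. By Proposition \ref{measures}(1), $M$ is $\alpha$-bounded. Fix $M_1,\dots,M_q$ and $m$ as in \eqref{partition} with $\beta=\alpha$, and put $n=2m+1$. In this proof, a \emph{cell} is an $(\alpha,n)$-cell meeting $M$.

\medskip
\noindent{\bf Claim 1.} There is a countable family $\PP$ of cells such that, for every $y\in M$ and every open $O\supset S^m[y]$, finitely many members of $\PP$ contained in $O$ cover a neighborhood of $y$ in $M$.

\medskip
Fix a countable base of $X$ closed under finite unions. By \eqref{nowhere}, there is a basic set $U$ with $S^m[y]\subset U\subset\overline U\subset O$ which contains no $M_i$. Choose a basic set $V\ni y$ with $S^m[\overline V]\subset U$. The compact set $\overline V\times(X\setminus U)$ misses $S^m$; let $\A\subset\K_\alpha$ be given by Lemma \ref{links}. Let $L_1,\dots,L_r$ be a maximal disjoint family among the members of $\A$ contained in $\overline U$.

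By \eqref{partition}, each $x\in V\cap M$ is joined to a point outside $U$ by an $\alpha$-chain of length $m$. We may take this chain inside $\overline U$. One of its links belongs to $\A$ and therefore meets some $L_j$. Hence the sets $\St_\alpha^m(L_j,\overline U)$ cover $V\cap M$. Put those which meet $M$ into $\PP$, making one such choice for each of the countably many pairs $(U,V)$ that occur. This proves Claim 1.

\medskip
Call a continuum $K$ \emph{$\varepsilon$-large} if some point of $K\times K$ has distance greater than $\varepsilon$ from $S^n$. This is an open condition on $K$. Put $\widehat M=\{(x,K)\in\widehat X:x\in M\}$.

\medskip
\noindent{\bf Claim 2.} There is $\varepsilon>0$ such that every ergodic stationary measure $\lambda$ on $\widehat M$ with $\lambda\{K\notin\K_\infty\}>0$ satisfies $\lambda\{K\text{ is $\varepsilon$-large}\}\ge\varepsilon$.

\medskip
Otherwise take a counterexample $\lambda_j$ for each $\varepsilon=1/j$, and let $\lambda$ be a limit point of $(\lambda_j)$. By Corollary \ref{meet} and (C2), $\lambda$ is $I$-invariant. For each $\varepsilon>0$, the open set where $K$ is $\varepsilon$-large is $\lambda$-null. So $K\times K\subset S^n$ almost surely for $\lambda$, and hence for every $g\lambda$. The image of $\lambda$ on $M$ is therefore $S^{2n}$-invariant, contrary to \eqref{nomeasure}. This proves Claim 2.

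\medskip
Choose $x_P\in P\cap M$ for each $P\in\PP$, and consider the point $z_0=(x_P,P)_{P\in\PP}$ of the compact $G$-space $\widehat M^{\PP}$. Let $Y$ be a minimal subset of its orbit closure. Fix a point $(a_P,K_P)_{P\in\PP}$ of $Y$ and a sequence $(g_i)$ in $G$ with
\[
g_iz_0\longrightarrow(a_P,K_P)_{P\in\PP}.
\]
Say that $P$ is \emph{collapsed} if $K_P\in\K_\infty$. If $P$ is not collapsed, then by minimality the continuum in the $P$-th coordinate lies outside $\K_\infty$ at every point of $Y$.

\medskip
\noindent{\bf Claim 3.} The members of $\PP$ which are not collapsed form a family of finite width.

\medskip
Fix $\varepsilon$ as in Claim 2. By Lemma \ref{links}, the family of $\varepsilon$-large cells has finite width $k$. Let $P_1,\dots,P_r\in\PP$ be disjoint and not collapsed. For each $g$, at most $k$ of the cells $gP_j$ are $\varepsilon$-large. By openness, at every point of $Y$ at most $k$ of the corresponding $r$ continua are $\varepsilon$-large. Integrate their number against an ergodic stationary measure on $Y$, and apply Claim 2 to each coordinate. We get $r\varepsilon\le k$, which proves Claim 3.

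\medskip
\noindent{\bf Claim 4.} There are nonempty finite sets $A_0,B_0\subset M$ with the following property. If $U$ and $V$ are open neighborhoods in $M$ of $A=S^{2m}[A_0]\cap M$ and $B=S^{2m}[B_0]\cap M$ respectively, then $g_i(M\setminus V)\subset U$ for all large $i$.

\medskip
Let $D$ be the set of points of $M$ having no neighborhood in $M$ covered by finitely many collapsed cells. Suppose that $y_1,\dots,y_r\in D$ and that the sets $S^m[y_j]$ are disjoint. These sets have disjoint neighborhoods. By Claim 1, each of the neighborhoods contains a member of $\PP$ which is not collapsed. So $r$ is bounded, by Claim 3. Taking a maximal such family, we find a finite set $B_0$, which we may assume nonempty, with $D\subset B$.

By \eqref{nowhere}, $D\ne M$. Hence there is a collapsed cell $P_0$ such that $P_0\cap M$ has nonempty interior in $M$, and finitely many translates $hP_0$ cover $M$. Suppose that $a_P$ and $a_Q$ lie in the same translate $hP_0$. Then all limit points of $g_ih^{-1}(a_P,a_Q)$ lie in $K_{P_0}\times K_{P_0}\subset R$. The orbit closure of $(a_P,a_Q)$ is minimal, being an image of $Y$, and it meets the closed invariant set $R$. So $(a_P,a_Q)\in R$.

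Consequently there is a finite set $A_0\subset M$ with $a_P\in R[A_0]$ for all $P$. For collapsed $P$ we get $K_P\subset R^2[A_0]$, so that $g_i(P\cap M)\subset U$ for large $i$. The compact set $M\setminus V$ misses $D$, and is thus covered by finitely many collapsed cells. This proves Claim 4.

\medskip
We finish as in \cite{Margulis,SXY}. Given finite sets $F,F'\subset M$, apply Lemma \ref{escape} to $F$ and $S^{4m}[F']\cap M$. It gives $h\in G$ with $hS^{2m}[F]\cap S^{2m}[F']=\emptyset$. So, after multiplying the $g_i$ on the left by a fixed element, we may assume $A\cap B=\emptyset$. For the same reason there is $h$ such that $A,B,hA,hB$ are pairwise disjoint. Their union is not $M$, by \eqref{nowhere}. Choose pairwise disjoint nonempty open subsets $U_1\supset A$, $V_1\supset B$, $U_2\supset hA$, $V_2\supset hB$ and $W$ of $M$. By Claim 4, for large $i$ the elements $h_1=g_i$ and $h_2=hg_ih^{-1}$ generate a Schottky subgroup.
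\end{proof}

\section{Existence of circle factors}

This section is devoted to the following theorem.

\begin{thm}\label{circle}
Let $G$ act minimally on a continuum $X$ which is not thick. If $X$ carries an $R^4$-invariant measure $\nu$, then conclusion {\rm(1)} of Theorem \ref{main} holds.
\end{thm}

Now let $\gamma$ be the least ordinal with $\bigcup_nR_\gamma^n\ne X\times X$; thus $\gamma\geq1$. Since $X$ is connected, \eqref{partition} shows that $X$ is not $\gamma$-bounded. So every $R_\gamma^n[y]$ is nowhere dense, and $X_\gamma$ is comeager by Lemma \ref{cover}. By Proposition \ref{measures}(1), $\nu(X_\gamma)=1$ and $\nu$ is $R$-invariant. Replacing $\nu$ by $\sum_g\mu(g)g\nu$, we may also assume that $\nu$ has full support.

Let $\mathcal D$ be the set of continuous $G$-invariant pseudometrics on $X$ which vanish on $R\cap(X_\gamma\times X_\gamma)$. Take a uniformly dense sequence $(\rho_j)$ in $\mathcal D$ and put $\rho=\sum_j2^{-j}\min(1,\rho_j)$. Let $\pi:X\to Z$ be the metric quotient defined by $\rho$. Then $G$ acts on $Z$ minimally by isometries, and every member of $\mathcal D$ vanishes on the fibers of $\pi$.

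For $t>0$, the union of the members of $\K_\infty$ of $\rho$-diameter at least $t$ is closed and invariant. It misses $X_\gamma$ by \eqref{class}, so it is empty. Hence
\begin{equation}\label{collapse}
\pi\text{ is constant on every member of }\K_\infty .
\end{equation}

The next lemma is a version, modulo $R$, of results of McMahon \cite{McMahon} and McMahon--Wu \cite{MW} for actions with an invariant measure.

\begin{lem}\label{mixing}
Let $k\geq 2$, let $V_1,\dots,V_k\subset X$ be nonempty open sets, and let $y_j\in X$ satisfy $\pi(y_j)\in\Int\pi(V_j)$. Then the closure of $G(V_1\times\dots\times V_k)$ meets $R[y_1]\times\dots\times R[y_k]$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of all $(y_j)\in X^k$ for which the conclusion holds. It is closed and invariant, and contains $V_1\times\dots\times V_k$. Put $\Lambda_x=\{w\in X^{k-1}:(x,w)\in\Lambda\}$, and let $\sigma$ be the product of $k-1$ copies of $\nu$.

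Call a Borel set $F\subset X^{k-1}$ \emph{saturated} if $F\cap X_\gamma^{k-1}$ is a union of products of thick components. Taking products of couplings, we see that $\sigma(gF)=\sigma(F)$ for such sets. By \eqref{class}, each $\Lambda_x$ is saturated. Thus the upper semicontinuous function $x\mapsto\sigma(\Lambda_x)$ is invariant, and so is constant by minimality. If $x_i\to x$, then $\sigma(\Lambda_{x_i}\setminus\Lambda_x)\to0$ because $\Lambda$ is closed. Since the two sets have equal measure, $\sigma(\Lambda_{x_i}\triangle\Lambda_x)\to0$. Therefore
\[
(x,x')\longmapsto\sigma(\Lambda_x\triangle\Lambda_{x'})
\]
is a continuous invariant pseudometric. It vanishes when $R[x]=R[x']$, so it belongs to $\mathcal D$ and vanishes when $\pi(x)=\pi(x')$.

Suppose now that $W_1\times\dots\times W_k\subset\Lambda$, with the $W_j$ nonempty and open. If $\pi(x')\in\pi(W_1)$, then the closed set $\Lambda_{x'}$ contains almost all of $W_2\times\dots\times W_k$. As $\sigma$ has full support, it contains all of it. So we may replace $W_1$ by the nonempty open set $\pi^{-1}(\Int\pi(W_1))$. The same argument applies to each coordinate in turn.
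\end{proof}

The following Baire category argument is modeled on that of Fitzpatrick and Lelek \cite{FL} for Suslinian continua.

\begin{lem}\label{interior}
Let $\beta<\gamma$, $x\in X_\gamma$, and let $O\supset R[x]$ be open. Then $\overline O$ contains a $(\beta,5)$-cell with nonempty interior.
\end{lem}

\begin{proof}
The set $F=\{y\in X_\gamma:R[y]\subset O\}$ is not meager. Let $y\in F$. Since $\bigcup_nR_\beta^n=X\times X$ and $R[y]\ne X$, some $K_y\in\K_\beta$ meets both $R[y]$ and its complement. By Lemma \ref{bump}, we may take $K_y\subset\overline O$. As $R[y]$ is a thick component, $K_y\notin\K_\infty$. So a maximal disjoint family $\{L_j\}$ among the $K_y$ is countable. Since $R[y]\in\K_\infty\subset\K_\beta$, the closed sets $\St_\beta^2(L_j,\overline O)$ cover $F$. One of them has nonempty interior.
\end{proof}

Let $Z_0$ be the set of continuity points of $z\mapsto\pi^{-1}(z)$. By semi-openness, $X_\gamma\cap\pi^{-1}(Z_0)$ is comeager in $X$.

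\begin{lem}\label{fibers}
If $a\in X_\gamma\cap\pi^{-1}(Z_0)$, then $\pi^{-1}(\pi(a))=R[a]$.
\end{lem}

\begin{proof}
One inclusion is \eqref{collapse}. Let $\pi(b)=\pi(a)$ and $\beta<\gamma$. We claim that $R[a]\times R[b]$ meets $R_{\beta+1}^5$.

If not, choose closed neighborhoods $F_a$ of $R[a]$ and $F_b$ of $R[b]$ such that $F_a\times F_b$ misses $R_{\beta+1}^5$. By Lemma \ref{links}, the $(\beta,5)$-cells meeting both $F_a$ and $F_b$ form a family of width less than some integer $k$. Let $U_a=\{y:R[y]\subset\Int F_a\}$, and define $U_b$ likewise. Since $\pi(a)\in Z_0$, there is an open set $\Omega\ni\pi(a)$ such that every fiber over $\Omega$ meets both $U_a$ and $U_b$.

Each $R[x]$ is nowhere dense, so $\pi^{-1}(\Omega)$ contains $k$ disjoint sets $R[x_j]$ with $x_j\in X_\gamma$. By Lemma \ref{interior}, it contains disjoint $(\beta,5)$-cells $P_1,\dots,P_k$ with nonempty interiors $V_1,\dots,V_k$. Choose points $a_j\in U_a$ and $b_j\in U_b$ over $\Int\pi(V_j)$. Apply Lemma \ref{mixing} to the sets $V_1,V_1,\dots,V_k,V_k$ and the points $a_1,b_1,\dots,a_k,b_k$. We get $g\in G$ such that every $gP_j$ meets both $F_a$ and $F_b$. This contradicts the choice of $k$ and proves the claim.

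Thus $(a,b)\in\bigcap_{\beta<\gamma}R_{\beta+1}^7=R_\gamma^7$, and $b\in R[a]$ by \eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Lemma \ref{fibers} gives the assertion about generic fibers. It also shows that $Z$ is nondegenerate, and that the union $X'$ of the connected fibers is dense in $X$.

We show that every fiber is connected. Let $z\in Z$ and $\delta>0$. By Lemma \ref{interior} and \eqref{collapse}, there is a continuum $P$ with nonempty interior and $\diam\pi(P)<\delta$. Since $\pi$ is semi-open and the action on $Z$ is minimal and isometric, we may translate $P$ so that $z\in\Omega=\Int\pi(P)$. The closure of $P\cup(X'\cap\pi^{-1}(\Omega))$ is a continuum. It contains $\pi^{-1}(z)$ and projects onto $\pi(P)$. As $\delta\to0$, these continua converge to $\pi^{-1}(z)$. So $\pi$ is monotone.

By \eqref{collapse}, disjoint nondegenerate subcontinua of $Z$ now lift to disjoint members of $C(X)\setminus\K_\infty$. Hence $Z$ is Suslinian by Lemma \ref{kernel}. The closure of $G$ in the isometry group of $Z$ is compact and transitive, so $Z$ is a simple closed curve by Theorem \ref{homogeneous}. The invariant measure of this compact group on $Z$ is atomless and has full support. Using it as arc length, we identify the action on $Z$ with an action by rotations and reflections of $\mathbb S^1$.
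\end{proof}

\section{Proof of the alternative}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ carries an $R^4$-invariant measure, then (1) holds by Theorem \ref{circle}. Otherwise (2) holds by Theorem \ref{general} with $M=X$.
\end{proof}

In a metric space, every separating set contains a closed separating set. So if a countable set separates $X$, we can write
\begin{equation}\label{separator}
X\setminus C=U\sqcup V
\end{equation}
with $C$ countable and compact, and $U,V$ nonempty and open. Such a continuum may be thick, as two discs with one common point show. Minimality excludes this.

\begin{lem}\label{notthick}
A continuum which is separated by a countable set and admits a minimal action is not thick.
\end{lem}

\begin{proof}
Let $Q$ be the complement of $G\big((U\times V)\cup(V\times U)\big)$ in $X\times X$. It is closed and invariant. It contains $R$, because every continuum joining $U$ to $V$ meets $C$. If $(x,y),(y,z)\in Q$ and $y\notin GC$, then $(x,z)\in Q$.

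Suppose that $X$ is thick. Join a point $x$ to $C$ by a finite sequence of successively $R$-related points, and let $z$ be the first term lying in $GC$. Then $x\in Q[z]$. So countably many sets $Q[z]$ cover $X$, and one of them has nonempty interior. By minimality, there are $z_1,\dots,z_k$ such that the interiors of the $Q[z_j]$ cover $X$. Since $C$ is nowhere dense, Lemma \ref{escape} lets us assume that no $z_j$ lies in $C$. Then each $Q[z_j]$ misses $U$ or $V$. Hence $\overline U\cap\overline V=\emptyset$. But $\overline U\cup\overline V=X$, contrary to connectedness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{countable}]
By Lemma \ref{notthick} and Theorem \ref{main}, we may assume that there is a monotone factor map $\pi:X\to\mathbb S^1$ onto an isometric action. Let $H$ be the kernel of $\phi(G)\to O(2)$.

With the notation of \eqref{separator}, the preimage of each component of $\mathbb S^1\setminus\pi(C)$ lies in $U$ or in $V$. Both kinds of component occur, by semi-openness. Let $\Sigma_U$ and $\Sigma_V$ be the closures of the unions of the components of each kind. They cover $\mathbb S^1$, so $\Sigma_U\cap\Sigma_V$ is a nonempty closed subset of the countable set $\pi(C)$. Let $\theta$ be an isolated point of it. There are then open arcs $J_U,J_V$, adjacent to $\theta$ on opposite sides, with
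\begin{equation}\label{sides}
\pi^{-1}(J_U\setminus\pi(C))\subset U,\qquad\pi^{-1}(J_V\setminus\pi(C))\subset V.
\end{equation}
Let $L_U$ and $L_V$ be the intersections of $\pi^{-1}(\theta)$ with the closures of $\pi^{-1}(J_U)$ and $\pi^{-1}(J_V)$. They are nonempty, closed and $H$-invariant. By semi-openness, they cover $\pi^{-1}(\theta)$ and lie in $\overline U$ and $\overline V$ respectively. Since the fiber is connected, $L_U\cap L_V$ is a nonempty compact $H$-invariant subset of $C$. Its last nonempty Cantor--Bendixson derivative is finite, so $H$ has a finite orbit.

Let $k$ be the least cardinality of an $H$-orbit. The set $\{x:|Hx|\le k\}$ is closed and $G$-invariant, so all $H$-orbits have $k$ points. Suppose that $h\in H$ fixes $x$, and write $Hx=\{h_1x,\dots,h_kx\}$ with $h_1=e$. For $y$ near $x$, the points $h_jy$ are distinct and therefore exhaust $Hy$. Since $hy$ is near $x$, we get $hy=y$. Thus the fixed point set of $h$ is clopen, and $h=e$. So $H$ acts freely and $|H|=k$.
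\end{proof}

\begin{proof}[Proof of Corollary \ref{peano}]
Under either hypothesis $X$ is not thick. So it suffices to show that the map $\pi$ of Theorem \ref{main}(1) is injective. We first show that the union $X'$ of the one-point fibers is dense.

\medskip
{\bf Case 1.} Some thick component is a point $x_0$. For each $\delta>0$, the open set $\{x:\diam R[x]<\delta\}$ contains $Gx_0$. So $R[x]=\{x\}$ on a comeager set, and $X'$ is comeager.

\medskip
{\bf Case 2.} The set $C$ in \eqref{separator} is finite. By \eqref{sides}, a connected set whose image is a neighborhood of $g\theta$ meets $gC$. Let $z$ be a continuity point of $z\mapsto\pi^{-1}(z)$. If the continuum $\pi^{-1}(z)$ is nondegenerate, then it meets $|C|+1$ disjoint connected open sets. Their images are neighborhoods of $z$, hence of a common point $g\theta$. This is impossible. So again $X'$ is comeager.

\medskip
Now fix $z\in\mathbb S^1$. Let $L^+$ and $L^-$ be the sets of limits of sequences $x_i\in X'$ such that $\pi(x_i)$ tends to $z$ strictly from the right and from the left, respectively. The fiber over $z$ is nowhere dense, so it equals $L^+\cup L^-$. Let $a\in L^+$, and let $W$ be a small connected neighborhood of $a$. Then $\pi(W)$ contains an arc $[z,z+\delta]$, and $W$ contains every point of $X'$ over this arc. Hence $L^+\subset\overline W$, and so $L^+=\{a\}$. The same applies to $L^-$. The fiber is connected and has at most two points, so it is a point.
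\end{proof}

Finally, we show that the finite set in Corollary \ref{peano} cannot be replaced by a countable one.

\begin{exam}\label{example}
Let $f:\Sigma\to\Sigma$ be the minimal Cantor system of a Denjoy homeomorphism with one orbit of gaps $(l_n,r_n)$, $n\in\mathbb Z$, where $f(l_n)=l_{n+1}$. Let $T$ be a minimal, topologically mixing homeomorphism of a closed connected $3$-manifold $Y$. The time-one map of the horocycle flow of a closed hyperbolic surface will do. The product of $T$ with an irrational rotation is minimal \cite{Furstenberg}. The map $f\times T$ is an extension of such a product whose one-point fibers have dense union, so it is minimal too.

Fix $y_0\in Y$. By mixing, there are $n_1<n_2<\cdots$ such that $T^nB(y_0,1/j)$ is $1/j$-dense for $|n|\ge n_j$. For $n_j\le|n|<n_{j+1}$, choose a finite set $C_n\subset B(y_0,1/j)$ such that $T^nC_n$ is $2/j$-dense. Then $C=\{y_0\}\cup\bigcup_nC_n$ is countable and compact, and $T^nC\to Y$ in the Hausdorff metric as $|n|\to\infty$. Let $X$ be the quotient of $\Sigma\times Y$ by
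\[
(l_n,y)\sim(r_n,y)\qquad(n\in\mathbb Z,\ y\in T^nC).
\]
This relation is invariant, and it is closed because the lengths of the gaps tend to $0$. So $X$ is a compact metrizable space with a minimal homeomorphism. It maps monotonically onto the circle, and hence is a continuum. The image of the countable set $(\{l_0\}\times C)\cup(\{l_1\}\times TC)$ separates it.

Let $J$ be a short clopen interval of $\Sigma$ and $B$ a small closed Riemannian ball in $Y$. Only finitely many gaps satisfy $T^nC\cap B=\emptyset$, and they cut $J$ into finitely many clopen intervals $J'$. The image of each $J'\times B$ maps monotonically onto an arc, so it is a continuum. Thus $X$ is a finite union of arbitrarily small continua. By Sierpi\'nski's criterion \cite[Chapter VIII]{Nadler}, $X$ is locally connected. It contains copies of $Y$ and so is not a circle, and the acting group $\mathbb Z$ has no Schottky subgroup.
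\end{exam}

\begin{thebibliography}{99}

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{BCO} A. Blokh, C. Curry and L. Oversteegen, \emph{Finitely Suslinian models for planar compacta with applications to Julia sets}, arXiv:1009.1565.

\bibitem{Daghar} A. Daghar, \emph{Maximal equicontinuous factor and minimal map on finitely suslinean continua}, arXiv:2412.01437.

\bibitem{DNTTT} D. Daniel, J. Nikiel, L. B. Treybig, H. M. Tuncali and E. D. Tymchatyn, \emph{Homogeneous Suslinian continua}, Canad. Math. Bull. 54 (2011), 244--248.

\bibitem{DM} B. Duchesne and N. Monod, \emph{Group actions on dendrites and curves}, arXiv:1609.00303.

\bibitem{FL} B. Fitzpatrick and A. Lelek, \emph{Some local properties of Suslinian compacta}, Colloq. Math. 31 (1974), 189--197.

\bibitem{Furstenberg} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

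\bibitem{Kura} K. Kuratowski, \emph{Topology, Vol. II}, Academic Press, 1968.

\bibitem{Lipham} D. S. Lipham, \emph{Independence sets and non-Suslinian continua}, arXiv:2612.11424.

\bibitem{LLY} B. Loridant, J. Luo and Y. Yang, \emph{A core decomposition of compact sets in the plane}, arXiv:1712.06300.

\bibitem{MM} D. Malicet and E. Militon, \emph{Random actions of homeomorphisms of Cantor sets embedded in a line and Tits alternative}, arXiv:2304.08070.

\bibitem{Margulis} G. Margulis, \emph{Free subgroups of the homeomorphism group of the circle}, C. R. Acad. Sci. Paris S\'er. I Math. 331 (2000), 669--674.

\bibitem{McMahon} D. C. McMahon, \emph{Relativized weak disjointness and relatively invariant measures}, Trans. Amer. Math. Soc. 236 (1978), 225--237.

\bibitem{MW} D. McMahon and T.-S. Wu, \emph{Homomorphisms of minimal flows and generalizations of weak mixing}, Pacific J. Math. 104 (1983), no. 2.

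\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem{SWY} E. Shi, S. Wang and Y. Yu, \emph{Minimal sets of countable group actions on regular curves}, arXiv:2611.19898.

\bibitem{SXY} E. Shi, H. Xu and X. Ye, \emph{An alternative for minimal group actions on totally regular curves}, arXiv:2109.07160.

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\end{thebibliography}

\end{document}
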